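\documentclass[11pt,a4paper]{article}

\usepackage{amssymb, amsmath}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cC{{\cal C}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{defn}{Definition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{example}[defn]{Example}

\newenvironment{proof}[1]{
  \trivlist \item[\hskip \labelsep{\it #1}]}{\hfill\mbox{$\square$}
  \endtrivlist}

\title{On the optimal degree of P\'olya-type certificates of positivity over the standard simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A form $P$ is certified to be positive inside the standard simplex by a nonzero form $Q$ such that $Q$ and $PQ$ have nonnegative coefficients. We determine the least degree of such a $Q$, for every $P$, up to a factor polynomial in the numbers of variables and monomials: it is the least slope with which $\log P$, in exponential coordinates, is a difference of convex functions. We deduce that degree $O(\eps^{-1/2})$ suffices, where $\eps$ is the ratio between the minimum and the maximum of $P$ over the simplex. This order is optimal, and it is the square root of the order required by P\'olya's multiplier.
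\end{abstract}

\section{Introduction}

Let $\Delta_k=\{x\in\R^k_{\ge0}\mid \sum_{i=1}^k x_i\le 1\}$. Setting $x_0=1-\sum_{i=1}^k x_i$, we regard a polynomial of degree at most $d$ on $\Delta_k$ as a form $P\in\R[X_0,\dots,X_k]$ of degree $d\ge1$, and we write $S=X_0+\dots+X_k$. A \emph{multiplier} for $P$ is a nonzero form $Q$ such that $Q$ and $PQ$ have nonnegative coefficients. It certifies that $P\ne 0$ is positive in the interior of $\Delta_k$, and the existence of a multiplier of a given degree is a linear programming problem. We denote by $N(P)$ the least degree of a multiplier, with $N(P)=\infty$ if there is none.

This paper addresses the problem of determining $N(P)$. Suppose that $P$ is positive on $\Delta_k$, and let
$$\eps(P)=\min_{\Delta_k}P\,/\max_{\Delta_k}P.$$
P\'olya \cite{Pol} proved that a power of $S$ is a multiplier. After a first effective version in \cite{dLS}, Powers and Reznick \cite{PR} showed that an exponent of order $1/\eps(P)$ suffices for fixed $d$, and this order cannot be improved. Estimates of this kind are a main motivation for the lower bounds on the minimum of an integer polynomial obtained by Basu, Leroy and Roy \cite{BLR} and by Jeronimo and Perrucci \cite{JP}.

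For $k=1$, multipliers adapted to $P$ go back to Poincar\'e \cite{Poi}. Their degree was bounded in terms of the arguments of the roots of $P$ by Meissner and Curtiss (\cite{Mei}, \cite{Cur}; see also \cite{Rig}). These arguments factor $P$, so they do not extend to $k\ge2$. In several variables, Handelman \cite{Han} characterized the forms that have a multiplier. Further multipliers are given in \cite{ST} and \cite{BSTW}, and forms with zeros on the boundary are treated in \cite{CPR}. To our knowledge, no general bound of order smaller than $1/\eps(P)$ was known for $k\ge 2$. Sums of squares certificates can have lower degree (see \cite{TB}), but they require semidefinite programming and are not considered here.

Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every form $P$ of degree $d$ with $m$ monomials which is positive on $\Delta_k$, writing $\eps=\eps(P)$,
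$$N(P)\le C\,\big(k+\min\{m,\ d+\log(1/\eps)\}\big)^6\,\frac{d^2}{\sqrt{\eps}}.$$
\end{theorem}

For all $k\ge1$ and $d\ge2$ the order $\eps^{-1/2}$ is optimal, and it cannot be achieved with a multiplier independent of $P$ (see Section \ref{examples}).

We derive Theorem \ref{main} from a characterization of $N(P)$ which holds for each individual form, including those that vanish on the boundary. For $\Lambda\ge0$, let $\cC_\Lambda$ be the set of convex functions $\psi:\R^k\to\R$ whose subgradients lie in $\Lambda\Delta_k$, that is, such that
$$\psi(s+v)-\psi(s)\le\Lambda\max\{0,v_1,\dots,v_k\}\qquad\hbox{for all }s,v\in\R^k.$$
For a form $P$ which is positive in the interior of $\Delta_k$, let
\begin{eqnarray*}
f_P(s)&=&\log P(1,e^{s_1},\dots,e^{s_k}),\\
D(P)&=&\inf\{\Lambda\mid f_P=\psi_1-\psi_2\hbox{ with }\psi_1,\psi_2\in\cC_\Lambda\}.
\end{eqnarray*}
Let $\overline P$ be obtained from $P$ by taking the absolute value of each coefficient, and let $\kappa(P)\in[1,\infty]$ be the supremum of $\overline P/P$ over the interior of $\Delta_k$.

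\begin{theorem}\label{charact}
There is an absolute constant $C$ such that, for every form $P$ of degree $d$ with $m$ monomials which is positive in the interior of $\Delta_k$,
$$D(P)-d\ \le\ N(P)\ \le\ C\,\big(k+\min\{m,\ 1+\log\kappa(P)\}\big)^6\,(D(P)+1).$$
\end{theorem}

The first inequality is the classical logarithmic convexity of polynomials with nonnegative coefficients. The second one says that this is essentially the only obstruction. As applications, we obtain linear programming bounds for the minimum over the simplex with error $O(1/N^2)$ in degree $N$, where P\'olya's multiplier gives $O(1/N)$ (see \cite{dKLP}), and degree bounds for every form that has a multiplier. We do not compute $C$, and we do not claim that the exponent $6$ is optimal.

Our approach turns a decomposition of $f_P$ into a log-concave function by means of the Legendre transform. The coefficients of the multiplier are the values of a convolution power of this function at the integer points. Since the convolution is continuous, each coefficient of $PQ$ is an integral over $\R^k$ with a single saddle point, and no arithmetic condition on the exponents of $P$ arises. Saddle point estimates were applied to the positivity of large powers of a polynomial in \cite{DeA} and \cite{MS}, and exponential tilts of log-concave densities are used as in \cite{BuE}. Differences of convex functions were related to subtraction-free expressions, for the purpose of approximation, in \cite{CGP}. To prove Theorem \ref{main} we use that $\sqrt P$ is semiconvex. This phenomenon is familiar from the work of Fefferman and Phong \cite{FP}; here it comes from the Fej\'er--Riesz theorem.

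\section{An upper bound for the degree of a multiplier}

We have $\cC_\Lambda+\cC_{\Lambda'}\subset\cC_{\Lambda+\Lambda'}$, and a finite-valued supremum of functions in $\cC_\Lambda$ belongs to $\cC_\Lambda$. If $Q\neq0$ has nonnegative coefficients, then $f_Q\in\cC_{\deg Q}$ by H\"older's inequality. Hence, for a multiplier $Q$, the identity $f_P=f_{PQ}-f_Q$ gives $D(P)\le N(P)+d$.

We prove the other inequality of Theorem \ref{charact} first, and then we estimate $D(P)$. Until the end of Subsection \ref{obtaining}, we fix a form $P$ with $D(P)<\infty$ and a decomposition
$$f:=f_P=\psi_1-\psi_2,\qquad \psi_1,\psi_2\in\cC_\Lambda .$$
For $z\in\C^k$ we abbreviate
$$P(e^z):=P(1,e^{z_1},\dots,e^{z_k})=\sum_{\beta\in A}p_\beta e^{\la\beta,z\ra},$$
where $A\subset\N_0^k$ has $m$ elements and every $p_\beta$ is nonzero.

Note that $\kappa:=\kappa(P)$ is finite. Indeed, the functions $e^{\la\beta,v\ra}$ are linearly independent on $[-1,1]^k$, so there is a constant $c_A$ such that, for every $s\in\R^k$,
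$$\overline P(e^s)\le c_A\max_{v\in[-1,1]^k}P(e^{s+v})\le c_A\,e^{2\Lambda}P(e^s).$$
We set
$$n=\min\{m,1+\log\kappa\},\qquad E=k+n.$$

\subsection{The construction}

Let $\psi_3(s)=\max\{0,s_1,\dots,s_k\}$ and $\psi=\psi_1+\psi_2+\psi_3\in\cC_{2\Lambda+1}$. Consider
$$\psi^*(y)=\sup_{s\in\R^k}\big(\la y,s\ra-\psi(s)\big),\qquad F(y)=e^{-\psi^*(y)}.$$
The function $F$ is log-concave, is bounded by $e^{\psi(0)}$, and vanishes outside $(2\Lambda+1)\Delta_k$. If $y_0$ is a subgradient of $\psi_1+\psi_2$ at $0$, every point of $y_0+\Delta_k$ is a subgradient of $\psi$ at $0$. So $F=e^{\psi(0)}$ on $y_0+\Delta_k$.

For an integer $R>k$, let $G=F*\dots*F$ be the convolution of $R$ copies of $F$. It is continuous and nonnegative, and it vanishes outside $R(2\Lambda+1)\Delta_k$. It is positive in the interior of $R(y_0+\Delta_k)$, which contains an open cube of side $R/k>1$ and hence an integer point. Therefore, with $N=\lfloor R(2\Lambda+1)\rfloor$,
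\begin{equation}\label{defQ}
Q=\sum_{\alpha\in\N_0^k,\ |\alpha|\le N}G(\alpha)\,X_0^{N-|\alpha|}X_1^{\alpha_1}\cdots X_k^{\alpha_k}
\end{equation}
is a nonzero form with nonnegative coefficients. The coefficients of $PQ$ are values at integer points of the function
$$H(y)=\sum_{\beta\in A}p_\beta\,G(y-\beta).$$
We are going to show that $H\ge0$ on all of $\R^k$ when $R$ is a large enough constant times $E^6$.

\subsection{Estimates for the tilted densities}

For $s\in\R^k$, let $\Phi(s)=\log\int F(y)e^{\la s,y\ra}dy$, and let $Y_s$ be a random vector with the log-concave density
$$g_s(y)=F(y)e^{\la s,y\ra-\Phi(s)}.$$
Its mean is $\mu_s=\nabla\Phi(s)$. We define a Euclidean norm on $\R^k$ and a characteristic function by
$$\|v\|_s^2=\E\,\la Y_s-\mu_s,v\ra^2,\qquad \chi_s(\xi)=\E\,e^{i\la Y_s-\mu_s,\xi\ra}.$$
The next lemma shows that $f$ is close to an affine function on a ball for this norm whose radius depends only on $k$.

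\begin{lemma}\label{flat}
Let $\rho=\frac1{8(k+1)}$. If $\|v\|_s\le\rho$, then
$$|f(s+v)-f(s)-\la\nabla f(s),v\ra|\le\frac12.$$
\end{lemma}

\begin{proof}{Proof.}
Let $\delta(y)=\psi(s)+\psi^*(y)-\la s,y\ra$. This function is nonnegative and vanishes exactly at the subgradients of $\psi$ at $s$, so $g_s=(\max g_s)\,e^{-\delta}$. We claim that, whenever $\delta(y)<\infty$,
\begin{equation}\label{level}
|\la y-\mu_s,v\ra|\le2\,(k+1+\delta(y))\,\|v\|_s\qquad\hbox{for every }v\in\R^k.
\end{equation}
Let $\lambda=1/(k+1+\delta(y))$. By log-concavity, for every $x\in\R^k$,
$$g_s((1-\lambda)x+\lambda y)\ge g_s(x)^{1-\lambda}g_s(y)^\lambda\ge e^{-\lambda\delta(y)}g_s(x).$$
So the density of $Y'=(1-\lambda)Y_s+\lambda y$ is at most $(1-\lambda)^{-k}e^{\lambda\delta(y)}g_s$. Since $(1-\lambda)^{-1}\le e^{1/(k+\delta(y))}$, this is at most $e\,g_s$. Hence
$$\lambda^2\la y-\mu_s,v\ra^2=\big(\E\la Y'-\mu_s,v\ra\big)^2\le\E\la Y'-\mu_s,v\ra^2\le e\,\|v\|_s^2,$$
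which proves (\ref{level}).

Choose subgradients $y_2$ of $\psi_2$ and $y_3$ of $\psi_3$ at $s$. As $\psi_1=f+\psi_2$ and $f$ is differentiable, $y_1=\nabla f(s)+y_2$ is a subgradient of $\psi_1$ at $s$. Then $y_*=y_1+y_2+y_3$ satisfies $\delta(y_*)=0$. Using $\psi^{**}=\psi$ and applying (\ref{level}) to $y$ and to $y_*$, we get, for $\|v\|_s\le\rho$,
\begin{eqnarray*}
\psi(s+v)-\psi(s)-\la y_*,v\ra&=&\sup_{\delta(y)<\infty}\big(\la y-y_*,v\ra-\delta(y)\big)\\
&\le&\sup_{t\ge0}\big((4(k+1)+2t)\rho-t\big)\ =\ \frac12 .
\end{eqnarray*}
The left hand side is the sum of the three nonnegative numbers $\psi_j(s+v)-\psi_j(s)-\la y_j,v\ra$. So each of them lies in $[0,\frac12]$. Subtracting the second from the first gives the result.
\end{proof}

We will use the following standard facts (see \cite[Section 5]{LV}). Marginals of a log-concave density are log-concave. A log-concave density on $\R$ with mean $0$ and variance $1$ is bounded by $1$, and its third absolute moment is bounded by an absolute constant.

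\begin{lemma}\label{charfun}
For all $s,\xi\in\R^k$, we have $|\chi_s(\xi)|\le(1+\|\xi\|_s^2/100)^{-1/2}$. Moreover, if $\|\xi\|_s\le1$, then
$$\chi_s(\xi)=\exp\big(-\tfrac12\|\xi\|_s^2+O(\|\xi\|_s^3)\big),$$
where the implied constant is absolute.
\end{lemma}

\begin{proof}{Proof.}
For $\xi\ne0$, we have $\chi_s(\xi)=\chi(\|\xi\|_s)$, where $\chi$ is the characteristic function of a log-concave variable with mean $0$ and variance $1$. For $0\le t\le1$ we have $|\chi(t)-1|\le t^2/2$ and $\chi(t)=1-t^2/2+O(t^3)$, which gives the second statement.

The density of this variable is unimodal and bounded by $1$, so its total variation is at most $2$ and $|\chi(t)|\le2/t$ for $t>0$. This proves the first statement for $t\ge4$. For $0<t<4$, choose $j\ge1$ with $4\le2^jt<8$. The inequality $1-\cos2x\le4(1-\cos x)$, applied to the difference of two independent copies of the variable, gives $1-|\chi(2t)|^2\le4(1-|\chi(t)|^2)$. Therefore
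$$1-|\chi(t)|^2\ge4^{-j}\big(1-|\chi(2^jt)|^2\big)\ge\frac{t^2}{64}\cdot\frac34\ge\frac{t^2}{100},$$
and so $|\chi(t)|^2\le(1+t^2/100)^{-1}$.
\end{proof}

\subsection{Bounds at complex points}

For $s\in\R^k$ and $z\in\C^k$, let
$$h_s(z)=\frac{P(e^{s+z})}{P(e^s)}\,e^{-\la\nabla f(s),z\ra}.$$
Lemma \ref{flat} controls $h_s$ at real points. To pass to imaginary points, we use two inequalities for exponential sums. Both are independent of the exponents $\lambda_1,\dots,\lambda_m\in\R$.
\begin{itemize}
\item (Borwein and Erd\'elyi \cite{BE}.) If $\gamma(t)=\sum_{j=1}^m a_je^{\lambda_jt}$ with $a_j\in\R$, and $r>0$, then
$$|\gamma'(t_0)|\le\frac{2m}{r}\max_{[t_0-r,\,t_0+r]}|\gamma|.$$
\item (Tur\'an's lemma; see \cite{Naz}.) There is an absolute constant $c$ such that, if $q(t)=\sum_{j=1}^m a_je^{i\lambda_jt}$ with $a_j\in\C$, and $J\subset I$ are real intervals of positive length, then
$$\sup_I|q|\le(c\,|I|/|J|)^{m-1}\sup_J|q|.$$
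\end{itemize}

\begin{lemma}\label{complex}
There is an absolute constant $C_1\ge1$ such that, for all $s,\xi\in\R^k$:
\begin{enumerate}
\item[(a)] $|h_s(i\xi)-1|\le C_1E^2\|\xi\|_s$ whenever $\|\xi\|_s\le1/(C_1E^2)$;
\item[(b)] $|h_s(i\xi)|\le\big(C_1E^2(1+\|\xi\|_s)\big)^E$.
\end{enumerate}
\end{lemma}

\begin{proof}{Proof.}
Fix $u\in\R^k$ with $\|u\|_s=\rho$, and let $\gamma(t)=h_s(tu)$ for $t\in\C$. This is an exponential sum with at most $m$ terms, with real coefficients and real exponents. We have $\gamma(0)=1$ and, by Lemma \ref{flat}, $0<\gamma\le2$ on $[-1,1]$. We claim that, for an absolute constant $c'\ge 1$,
\begin{equation}\label{line}
|\gamma(t)|\le6\ \hbox{ for }|t|\le\frac1{12n},\qquad|\gamma(iy)|\le\big(c'n(1+|y|)\big)^n\ \hbox{ for }y\in\R .
\end{equation}

Suppose first that $n=m$. Applying the Borwein--Erd\'elyi inequality with $r=1/j$ to $\gamma,\gamma',\dots,\gamma^{(j-1)}$, on nested intervals, we get $|\gamma^{(j)}(0)|\le2(2mj)^j$. So the $j$th Taylor coefficient of $\gamma$ has absolute value at most $2(2em)^j$, and the first bound follows. The second follows from Tur\'an's lemma for $q(t)=\gamma(it)$, with $J=[-\frac1{12m},\frac1{12m}]$ and $I=[-1-|y|,1+|y|]$.

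Suppose now that $n=1+\log\kappa$. By the triangle inequality, $|\gamma(t)|\le\kappa\,\gamma({\rm Re}\,t)$ for every $t\in\C$. In particular $|\gamma(iy)|\le\kappa\le e^n$, which gives the second bound, and $|\gamma|\le2\kappa$ on the unit disc. In the upper half of this disc, the harmonic measure of the semicircle is
$$\frac2\pi\arg\frac{1+t}{1-t}\le\frac4\pi\arctan|t|\le2|t|.$$
The maximum principle for $\log|\gamma|$ then gives $|\gamma(t)|\le2\kappa^{2|t|}$, and the same holds in the lower half. This implies the first bound.

From (\ref{line}) and the Schwarz lemma, $|\gamma(t)-1|\le84\,n|t|$ for $|t|\le\frac1{12n}$. Every $\xi\in\R^k$ can be written as $yu$ with $\|u\|_s=\rho$ and $|y|=8(k+1)\|\xi\|_s\le8E\|\xi\|_s$. Since $n\le E$, both statements follow.
\end{proof}

\subsection{Obtaining the bound}\label{obtaining}

\begin{proposition}\label{positive}
There is an absolute constant $C_0\ge 1$ such that, if $R\ge C_0E^6$, then $H(y)\ge0$ for every $y\in\R^k$.
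\end{proposition}

\begin{proof}{Proof.}
Fix $y\in\R^k$. We may assume that $G(y-\beta)>0$ for some $\beta\in A$, since otherwise $H(y)=0$.

First we find the saddle point. As $G$ is continuous, it is bounded below by a positive constant on a ball centered at $y-\beta$. So there are $a,b>0$ such that, for every $s\in\R^k$,
$$e^{R\Phi(s)}=\int G(x)e^{\la s,x\ra}dx\ge a\,e^{\la s,y-\beta\ra+b|s|}.$$
In addition, $f(s)\ge\log(|p_\beta|/\kappa)+\la\beta,s\ra$. Hence $R\Phi(s)+f(s)-\la y,s\ra$ tends to $+\infty$ with $|s|$. Let $s$ be a point where it attains its minimum. Then
\begin{equation}\label{saddle}
y=R\mu_s+\nabla f(s).
\end{equation}

By the definition of $H$ and by (\ref{saddle}), for every $\xi\in\R^k$,
$$\int H(x)e^{\la s+i\xi,x\ra}dx=P(e^{s+i\xi})\Big(\int F(x)e^{\la s+i\xi,x\ra}dx\Big)^R
=P(e^s)e^{R\Phi(s)}h_s(i\xi)\chi_s(\xi)^Re^{i\la\xi,y\ra}.$$
The function $H$ is continuous with compact support. The last expression is integrable, by Lemma \ref{charfun} and because $h_s(i\xi)$ is bounded and $R>k$. By Fourier inversion, $H(y)$ is a positive multiple of
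$${\cal I}={\rm Re}\int_{\R^k}h_s(i\xi)\,\chi_s(\xi)^R\,d\xi .$$
We write $\|\cdot\|$ for $\|\cdot\|_s$, normalize $d\xi$ so that the unit ball of this norm has volume $1$, and split the integral at $\|\xi\|=r:=R^{-2/5}$.

Suppose that $\|\xi\|\le r$. Since $E\le R^{1/6}$, we have $E^2\|\xi\|\le R^{-1/15}$; also $R\|\xi\|^3\le R^{-1/5}$. By Lemmas \ref{charfun} and \ref{complex}(a), if $C_0$ is large enough,
$$h_s(i\xi)\chi_s(\xi)^R=e^{-R\|\xi\|^2/2}(1+\eta(\xi))\qquad\hbox{with }|\eta(\xi)|\le\tfrac12.$$
The real part of the integrand is therefore positive in this region. Keeping only the ball $\|\xi\|\le R^{-1/2}$, we see that the region contributes to ${\cal I}$ at least
\begin{equation}\label{inner}
\tfrac12e^{-1/2}R^{-k/2}\ge\tfrac14R^{-k/2}.
\end{equation}

Suppose now that $\|\xi\|>r$. Note that $1+\|\xi\|\le11(1+\|\xi\|^2/100)^{1/2}$ and, for $C_0$ large, $(R-E)/2\ge R/4+k+1$. By Lemmas \ref{charfun} and \ref{complex}(b),
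$$|h_s(i\xi)\chi_s(\xi)^R|\le(11C_1E^2)^E\Big(1+\frac{r^2}{100}\Big)^{-R/4}\Big(1+\frac{\|\xi\|^2}{100}\Big)^{-k-1}.$$
The second factor is at most $\exp(-R^{1/5}/800)$. The integral of the third factor is
$$10^k\,k\int_0^\infty t^{k-1}(1+t^2)^{-k-1}dt\le2\cdot10^k.$$
So the absolute value of the contribution of this region, divided by $\frac14R^{-k/2}$, is at most
$$8\cdot10^k(11C_1E^2)^ER^{k/2}e^{-R^{1/5}/800}\le R^{2E}e^{-R^{1/5}/800}
\le\exp\Big(2R^{1/6}\log R-\frac{R^{1/5}}{800}\Big),$$
where we used $R\ge110\,C_1E^2$ and $E\ge k+1$. The last quantity is smaller than $1$ as soon as $R$ exceeds an absolute constant. Together with (\ref{inner}), this shows that ${\cal I}>0$.
\end{proof}

\begin{proof}{Proof of Theorem \ref{charact}.}
The first inequality was proved at the beginning of this section. For the second one, we may assume that $D(P)<\infty$. Take $\Lambda=D(P)+\frac12$ and $R=\lceil C_0E^6\rceil$. By Proposition \ref{positive}, the form (\ref{defQ}) is a multiplier for $P$, and its degree is at most $2R\,(D(P)+1)$.
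\end{proof}

\subsection{Proof of the main result}

It remains to find a decomposition of $f_P$ with small slope. We use the following device.

\begin{lemma}\label{compose}
Let $u,w\in\cC_\Lambda$, and let $\Gamma$ be a concave differentiable function on an interval containing the values of $w-u$, with $0\le\Gamma'\le L$. Then $Lw-\Gamma(w-u)\in\cC_{L\Lambda}$.
\end{lemma}

\begin{proof}{Proof.}
The function $\Gamma$ is the infimum of its tangent lines. So $Lw-\Gamma(w-u)$ is a supremum of functions of the form $(L-a)w+au+b$, with $0\le a\le L$ and $b\in\R$, and these belong to $\cC_{L\Lambda}$.
\end{proof}

\begin{lemma}\label{norm}
Let $P$ be a form of degree $d$ with $0<P\le1$ on $\Delta_k$. For $y\in\R^{k+1}\setminus\{0\}$, let
$$\nu(y)=|y|\Big(\frac{\sqrt{P(y_0^2,\dots,y_k^2)}}{|y|^d}+d^2\Big),$$
where $|y|$ is the Euclidean norm. Then $w(s)=2\log\nu(1,e^{s_1/2},\dots,e^{s_k/2})$ belongs to $\cC_1$.
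\end{lemma}

\begin{proof}{Proof.}
On a great circle of the unit sphere, parametrized by arc length, $P(y_0^2,\dots,y_k^2)$ is a trigonometric polynomial of degree at most $2d$ with values in $(0,1]$. By the Fej\'er--Riesz theorem, it equals $|q(t)|^2$ for some $q(t)=\sum_{j=-d}^dq_je^{ijt}$ without real zeros. By Bernstein's inequality, $|q''|\le d^2$. Hence
$$|q|''=\frac{|q'|^2-(|q|')^2+{\rm Re}(\overline q\,q'')}{|q|}\ge-d^2 .$$
Thus the restriction $\omega=|q|+d^2$ of $\nu$ to the circle satisfies $\omega''+\omega\ge0$. Since $\nu$ is positively homogeneous of degree $1$, this means that $\nu$, extended by $\nu(0)=0$, is convex on every plane through the origin. Therefore $\nu$ is convex.

As $\nu$ is also even in each variable, it is nondecreasing in each variable on $\R_{\ge0}^{k+1}$. Together with homogeneity, this gives $w(s+v)\le w(s)+\max\{0,v_1,\dots,v_k\}$. Finally, for $y,y'\in\R^{k+1}_{>0}$ and every $i$,
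$$\sqrt{y_iy_i'}\le\sqrt{\nu(y)\nu(y')}\cdot\frac12\Big(\frac{y_i}{\nu(y)}+\frac{y_i'}{\nu(y')}\Big).$$
So $\nu\big((\sqrt{y_iy_i'})_i\big)\le\sqrt{\nu(y)\nu(y')}$, and the continuous function $w$ is convex.
\end{proof}

\begin{proof}{Proof of Theorem \ref{main}.}
We may assume that $\max_{\Delta_k}P=1$. Let $u=f_S\in\cC_1$, let $w$ be as in Lemma \ref{norm}, and let $p=e^{f_P-du}$. The function $p$ takes values in $[\eps,1]$, and
$$w-u=2\log(\sqrt p+d^2).$$
Hence $\log p=\Gamma(w-u)$, where $\Gamma(t)=2\log(e^{t/2}-d^2)$ on the interval defined by $e^{t/2}-d^2\ge\sqrt\eps$. On this interval, $\Gamma'(t)=1+d^2/(e^{t/2}-d^2)$ is positive, decreasing and at most $L:=1+d^2/\sqrt\eps$. By Lemma \ref{compose}, the decomposition
$$f_P=(du+Lw)-\big(Lw-\Gamma(w-u)\big)$$
shows that
\begin{equation}\label{Dbound}
D(P)\le d+L\le\frac{3d^2}{\sqrt\eps}.
\end{equation}

To bound $\kappa(P)$, let $e_0,\dots,e_k$ be the canonical basis of $\R^{k+1}$. By the polarization formula, the coefficient of $X_{i_1}\cdots X_{i_d}$ in $P$ is the corresponding coefficient of $S^d$ multiplied by
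$$\frac1{d!}\sum_{J\subset\{1,\dots,d\}}(-1)^{d-|J|}P\Big(\sum_{j\in J}e_{i_j}\Big).$$
This number has absolute value at most $2^dd^d/d!\le(2e)^d$. So $\kappa(P)\le(2e)^d/\eps$, and $1+\log\kappa(P)\le3(d+\log(1/\eps))$. The result follows from (\ref{Dbound}) and Theorem \ref{charact}.
\end{proof}

\subsection{Consequences}

In this subsection, $C$ denotes absolute constants and $M=\binom{d+k}{k}$. For a form $P$ of degree $d$, let $\lambda_N(P)$ be the supremum of the numbers $\lambda$ such that $P-\lambda S^d$ has a multiplier of degree $N$. It can be approximated by bisection, solving one linear program at each step.

\begin{corollary}\label{rate}
For every form $P$ of degree $d$ and every $N\ge CM^6d^2$,
$$0\le\min_{\Delta_k}P-\lambda_N(P)\le\frac{CM^{12}d^4}{N^2}\Big(\max_{\Delta_k}P-\min_{\Delta_k}P\Big).$$
\end{corollary}

\begin{proof}{Proof.}
The first inequality is clear, and so is the second if $P$ is constant on $\Delta_k$. Otherwise, for $\eta>0$ let $\lambda=\min_{\Delta_k} P-\eta\,(\max_{\Delta_k} P-\min_{\Delta_k} P)$. Then $\eps(P-\lambda S^d)=\eta/(1+\eta)$. By Theorem \ref{main}, $N(P-\lambda S^d)\le B\sqrt{(1+\eta)/\eta}$, where $B$ is an absolute constant times $M^6d^2$. For $N\ge2B$ and $\eta=2B^2/N^2$, this is at most $N$. Multiplying by a power of $S$ gives a multiplier of degree exactly $N$.
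\end{proof}

If $P\in\Z[X_1,\dots,X_k]$ has degree $d$, has coefficients of bitsize at most $\tau$ and is positive on $\Delta_k$, then $\max_{\Delta_k}P\le2^\tau M$, and \cite[Theorem 1]{JP} states that $\min_{\Delta_k}P\ge2^{-(\tau+1)d^{k+1}}d^{-(k+1)d^{k+1}}$. Theorem \ref{main} then yields
$$N(P)\le CM^7d^2\,2^{\tau/2}\Big(2^{(\tau+1)d^{k+1}}d^{(k+1)d^{k+1}}\Big)^{1/2}.$$

The next statement allows zeros on the boundary. It is an effective form of Handelman's theorem, and its last part gives a bound which depends on the coefficients only through a zero-free sector, as in the case $k=1$.

\begin{corollary}\label{handelman}
A form $P$ of degree $d$ with $m$ monomials which is positive in the interior of $\Delta_k$ has a multiplier if and only if $\kappa=\kappa(P)$ is finite. In this case,
$$N(P)\le C\,\big(k+\min\{m,1+\log\kappa\}\big)^6\,d\,\kappa .$$
If $0<\theta\le\pi/2$ and $P$ has no zeros $z\in(\C\setminus\{0\})^{k+1}$ with $|\arg z_i|<\theta$ for every $i$, then $\kappa\le m(1+4/\theta)^d$.
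\end{corollary}

\begin{proof}{Proof.}
If $P$ has a multiplier, then $D(P)$ is finite, and we saw that this implies $\kappa<\infty$. Conversely, assume that $\kappa<\infty$. Let $u=f_{\overline P}$ and $w=f_{(\overline P+P)/2}$, which belong to $\cC_d$. Then $f_P=u+\Gamma(w-u)$, where $\Gamma(t)=\log(2e^t-1)$ on the interval defined by $2e^t-1\ge1/\kappa$. The derivative $\Gamma'(t)=1+1/(2e^t-1)$ is positive, decreasing and at most $1+\kappa$. Lemma \ref{compose} gives $D(P)\le(2+\kappa)d$, and Theorem \ref{charact} applies.

For the last part, let $x\in\R_{>0}^{k+1}$ and $z\in\C^{k+1}$ with $|z_i|=x_i$ for every $i$. The polynomial $t\mapsto P(x+t(z-x))$ has degree at most $d$ and no zeros with $|t|<\theta/4$. Hence $|P(z)|\le(1+4/\theta)^dP(x)$. By Cauchy's inequalities, each of the $m$ terms of $\overline P(x)$ satisfies the same bound.
\end{proof}

\section{Examples}\label{examples}

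We show that the order $\eps^{-1/2}$ in Theorem \ref{main} is optimal, that the multiplier has to depend on $P$, and that the doubly exponential bound for integer polynomials cannot be avoided.

Let $Q$ be a multiplier of degree $N$ for $P$, and let $x,x'$ be interior points of $\Delta_k$ with $e^{-t}\le x'_i/x_i\le e^t$ for $0\le i\le k$. Comparing $PQ$ and $Q$ at these points term by term, we get
\begin{equation}\label{harnack}
P(x')\le e^{(2N+d)t}P(x).
\end{equation}

\begin{example}
Let $k\ge1$, $d\ge2$ and $0<\delta\le\frac14$, and consider
$$P=\big((X_0-X_1)^2+\delta^2S^2\big)S^{d-2},$$
for which $\eps(P)=\delta^2/(1+\delta^2)$. Take an interior point $x$ with $x_0=x_1\ge\frac14$, and obtain $x'$ by adding $\delta/2$ to $x_0$ and subtracting it from $x_1$. Then $P(x')=2P(x)$, and (\ref{harnack}) holds with $t=4\delta$. Therefore
$$2N(P)+d\ge\frac{\log2}{4\delta}\ge\frac1{6\sqrt{\eps(P)}}.$$
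\end{example}

\begin{example}
Let $k=1$, let $\theta>0$ be small, and for $0\le\sigma\le1$ consider
$$P_\sigma=X_1^2-2e^\sigma\cos\theta\,X_0X_1+e^{2\sigma}X_0^2.$$
The ratio $\eps(P_\sigma)$ is of order $\theta^2$, uniformly in $\sigma$. We have
$$f_{P_\sigma}''(\sigma+2\theta)=\frac{1-\cos\theta\cosh2\theta}{(\cosh2\theta-\cos\theta)^2}=-\frac{6+o(1)}{25\,\theta^2}\le-\frac1{5\theta^2}.$$
If a single form $Q$ is a multiplier for every $P_\sigma$, all the functions $f_Q+f_{P_\sigma}$ are convex. So $f_Q''\ge1/(5\theta^2)$ on an interval of length $1$. Since $0\le f_Q'\le\deg Q$, it follows that $\deg Q\ge1/(5\theta^2)$, which is of order $1/\eps(P_\sigma)$. Thus no fixed sequence of multipliers improves on the order given by the powers of $S$.
\end{example}

\begin{example}
Let $\tau\ge4$ and $d\ge4$ be even, and consider the polynomial from \cite[Section 3]{JP},
$$P=(2^{\tau/2}X_1-1)^2+\sum_{i=2}^k\big(X_i-X_{i-1}^{d/2}\big)^2+X_k^d.$$
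At the point with $x_i=2^{-\frac\tau2(\frac d2)^{i-1}}$ for $1\le i\le k$, we have $x_0\ge\frac12$ and $P(x)=\eta^2$, where $\eta=2^{-\frac\tau2(\frac d2)^k}$. Replacing $x_1$ by $(1+\eta)x_1$ and $x_0$ by $x_0-\eta x_1$ at least doubles the value of $P$, and (\ref{harnack}) holds with $t=\eta$. Therefore
$$2N(P)+d\ge(\log2)\,2^{\frac\tau2(\frac d2)^k}.$$
\end{example}

\begin{thebibliography}{99}

\bibitem{BSTW} L. Baldi, R. Sinn, M. L. Telek, J. Weigert. Toric extensions of P\'olya's theorem. arXiv:2511.07342.

\bibitem{BLR} S. Basu, R. Leroy, M.-F. Roy. A bound on the minimum of a real positive polynomial over the standard simplex. arXiv:0902.3304.

\bibitem{BE} P. Borwein, T. Erd\'elyi. A sharp Bernstein-type inequality for exponential sums. J. Reine Angew. Math. 476 (1996), 127--141.

\bibitem{BuE} S. Bubeck, R. Eldan. The entropic barrier: exponential families, log-concave geometry, and self-concordance. Math. Oper. Res. 44 (2019), 264--276.

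\bibitem{CGP} G. C. Calafiore, S. Gaubert, C. Possieri. A universal approximation result for difference of log-sum-exp neural networks. IEEE Trans. Neural Netw. Learn. Syst. 31 (2020), 5603--5612.

\bibitem{CPR} M. Castle, V. Powers, B. Reznick. P\'olya's theorem with zeros. J. Symbolic Comput. 46 (2011), 1039--1048.

\bibitem{Cur} D. R. Curtiss. Recent extensions of Descartes' rule of signs. Ann. of Math. 19 (1918), 251--278.

\bibitem{DeA} V. De Angelis. Asymptotic expansions and positivity of coefficients for large powers of analytic functions. Int. J. Math. Math. Sci. (2003), 1003--1025.

\bibitem{dKLP} E. de Klerk, M. Laurent, P. A. Parrilo. A PTAS for the minimization of polynomials of fixed degree over the simplex. Theoret. Comput. Sci. 361 (2006), 210--225.

\bibitem{dLS} J. A. de Loera, F. Santos. An effective version of P\'olya's theorem on positive definite forms. J. Pure Appl. Algebra 108 (1996), 231--240.

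\bibitem{FP} C. Fefferman, D. H. Phong. On positivity of pseudo-differential operators. Proc. Nat. Acad. Sci. USA 75 (1978), 4673--4674.

\bibitem{Han} D. Handelman. Positive polynomials and product type actions of compact groups. Mem. Amer. Math. Soc. 54 (1985), no. 320.

\bibitem{JP} G. Jeronimo, D. Perrucci. On the minimum of a positive polynomial over the standard simplex. J. Symbolic Comput. 45 (2010), 434--442. arXiv:0906.4377.

\bibitem{LV} L. Lov\'asz, S. Vempala. The geometry of logconcave functions and sampling algorithms. Random Structures Algorithms 30 (2007), 307--358.

\bibitem{Mei} E. Meissner. \"Uber positive Darstellungen von Polynomen. Math. Ann. 70 (1911), 223--235.

\bibitem{MS} M. Michelen, J. Sahasrabudhe. A characterization of polynomials whose high powers have non-negative coefficients. Discrete Analysis (2020).

\bibitem{Naz} F. L. Nazarov. Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. St. Petersburg Math. J. 5 (1994), 663--717.

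\bibitem{Poi} H. Poincar\'e. Sur les \'equations alg\'ebriques. C. R. Acad. Sci. Paris 97 (1883), 1418--1419.

\bibitem{Pol} G. P\'olya. \"Uber positive Darstellung von Polynomen. Vierteljschr. Naturforsch. Ges. Z\"urich 73 (1928), 141--145.

\bibitem{PR} V. Powers, B. Reznick. A new bound for P\'olya's theorem with applications to polynomials positive on polyhedra. J. Pure Appl. Algebra 164 (2001), 221--229.

\bibitem{Rig} B. Riggs. A new proof of Meissner's optimal bound on the degree of a Poincar\'e multiplier and an improved optimal degree multiplier. arXiv:2509.09008.

\bibitem{ST} C. Scheiderer, C. Tan. A Positivstellensatz for forms on the positive orthant. arXiv:1701.01585.

\bibitem{TB} A. Taveira Blomenhofer, S. Gribling, D. Henrion, M. Korda, P. Kumar, V. Magron, L. Slot, L. F. Vargas, J. Vera. Optimal degree bounds for sum-of-squares representations. arXiv:2610.24638.

\end{thebibliography}

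\end{document}
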